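\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mZ}{\mathcal{Z}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\im}{im}

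\title[Permutation perturbations]{On the singularity of permutation perturbations\\ of a fixed matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limiting probability that $D+P$ is singular, where $D$ is a deterministic $n\times n$ complex matrix and $P$ is a uniform random permutation matrix. Our only assumption is that almost all rows and columns of $D$ have at least two nonzero entries, and that this survives every perturbation of rank $o(n)$. The probability is $1$ if $D$ or $D^\tran$ negates the constant vector. Otherwise it is $1/2+o(1)$ if $D$ acts orthogonally on a certain hyperplane, and $o(1)$ if it does not. This is a qualitative counterpart, for the symmetric group, of the theorem of Rudelson and Vershynin on Haar orthogonal perturbations. In particular, every digraph with degrees between $2$ and a constant becomes nonsingular asymptotically almost surely when a single random permutation is added.
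\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

For a permutation $\pi$ of $[n]$, let $P_\pi$ be the matrix with $P_\pi e_j=e_{\pi(j)}$. Given a deterministic matrix $D\in\C^{n\times n}$, we draw $\pi$ uniformly at random and put
$$P=P_\pi,\qquad M=M_\pi=D+P.$$
If $D$ is the adjacency matrix of a digraph, then $M$ describes the same digraph with one random edge added into and out of each vertex. We ask for which $D$ the matrix $M$ is likely to be invertible.

\subsection{Background}

Koml\'os \cite{Komlos} proved that a matrix of iid fair bits is invertible asymptotically almost surely (a.a.s.). For iid signs the exponential rate of the singularity probability is due to Tikhomirov \cite{Tik}, and the precise asymptotics to Hu, Song and Wu \cite{HSW}.

Random regular digraphs have no independent rows or columns. Cook \cite{Cook} used switchings to prove that their adjacency matrices are a.a.s.\ invertible when the degree satisfies $\min(d,n-d)\ge C\log^2n$, and Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef \cite{LLTTY} reached all slowly growing degrees. Fixed $d\ge3$ was settled by Huang \cite{Huang} and M\'esz\'aros \cite{Mes}; see also \cite{NW}. Recently He and Huang \cite{HH} treated scalar shifts and proved the oriented Kesten--McKay law, and Lei \cite{Lei} found the asymptotic singularity probability for undirected regular graphs. These results for fixed degree rest on counting solutions over finite fields or finite groups, and the counts use the randomness of the whole graph.

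In the continuous setting there is a much more general principle. Rudelson and Vershynin \cite{RV} showed that $D+U$ is well invertible for every fixed $D$ when $U$ is Haar unitary. For Haar orthogonal $U$ they showed the same for real $D$ of polynomially bounded norm, unless $D$ is close to an orthogonal matrix. Their work was the model for the approach in \cite{Cook}, where sums of a fixed number of permutation matrices are raised as a further problem.

Much less is known for the symmetric group. Ben Arous and Dang \cite{BD} studied $D+P$ for diagonal $D$, where the matrix splits along the cycles of $\pi$. Basak, Cook and Zeitouni \cite{BCZ} allowed certain deterministic shifts of a sum of a growing number of random permutations. The spectral gap of a fixed bistochastic matrix combined with one random permutation was studied in \cite{BQZ,Tim}. We know of no earlier invertibility theorem for $D+P$ with general $D$.

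\subsection{Main results and conjectures}

Call a vector \emph{light} if it has at most one nonzero entry.

\begin{definition}\label{def:nd}
A sequence of matrices $D=D_n$ is \emph{nondegenerate} if, for every sequence $L=L_n$ with $\rank L=o(n)$, only $o(n)$ rows and columns of $D-L$ are light.
\end{definition}

This places no restriction on the size of the entries, and it allows both sparse and dense matrices. Write $\ones=(1,\dots,1)^\tran$ and set
$$Q(x)=(Dx)^\tran(Dx)-x^\tran x,\qquad \mH=\{x\in\C^n:\ \ones^\tran Dx+\ones^\tran x=0\}.$$
No complex conjugation is involved, so $Q$ is a quadratic form over $\C$.

\begin{theorem}[Main result]\label{thm:main}
Let $D$ be nondegenerate.
\begin{enumerate}
\item[(a)] If $D\ones=-\ones$ or $D^\tran\ones=-\ones$, then $D+P$ is always singular.
\item[(b)] If we are not in case (a) and $Q$ vanishes identically on $\mH$, then
$$\pr\big(\det(D+P)=0\big)=\tfrac12+o(1).$$
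\item[(c)] In every other case,
$$\pr\big(\det(D+P)=0\big)=o(1).$$
\end{enumerate}
In cases (b) and (c), $D+P$ a.a.s.\ has corank at most $1$.
\end{theorem}

\begin{remark}\label{rmk:orth}
Case (b) forces $\rank(D^\tran D-I)\le2$. The basic example is $D^\tran D=I$. Then $D+P=D(D+P)^\tran P$, so $D+P$ is singular whenever $\det D\det P=-1$. Thus the only obstruction beyond the constant vector is the one met in \cite{RV}.
\end{remark}

\begin{remark}[Some hypothesis is necessary]
If $D$ is diagonal with $k$ entries $-1$ and the rest $0$, then $M$ is singular exactly when $\pi$ has a cycle inside a given $k$-set. This has probability $k/n$, so every limit in $[0,1]$ occurs. If $D=\ones\ones^\tran-I$, then no row or column is light and the condition in (b) holds. Yet $M$ is singular as soon as $\pi$ has two cycles. So the perturbation $L$ cannot be dropped from Definition \ref{def:nd}.
\end{remark}

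\begin{corollary}[One permutation suffices]\label{cor:graph}
Fix $\Delta$. Let $A$ be the adjacency matrix of any loopless digraph on $[n]$ whose in-degrees and out-degrees lie in $[2,\Delta]$. Then $A+P$ is a.a.s.\ invertible. More generally, a deterministic $z=z_n\in\C$ is a.a.s.\ not an eigenvalue of $A+P$, unless all row sums or all column sums of $A+P$ equal $z$.
\end{corollary}

No expansion, connectivity or girth is assumed, and $A$ may have corank of order $n$. The same proof shows that a sum of $d\ge3$ independent random permutation matrices, with $d$ fixed, is a.a.s.\ invertible. It uses the randomness of just one summand, once the others are seen to collide rarely. Here is a dense example.

\begin{corollary}\label{cor:unitary}
Let $U$ be unitary, with all entries of modulus at most $0.9$ and $U\ones\ne-\ones$. If $U$ is real, then $U+P$ is singular with probability $1/2+o(1)$. If $\rank(U^\tran U-I)\ge3$, as for the Fourier matrix, then $U+P$ is a.a.s.\ invertible.
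\end{corollary}

Unlike the results of \cite{RV}, Theorem \ref{thm:main} is qualitative. We obtain no rate of convergence and no bound on the least singular value $s_{\min}$. We expect, but do not prove, the following.

\begin{conjecture}
For $A$ as in Corollary \ref{cor:graph}, a.a.s.\ $s_{\min}(A+P)\ge n^{-C}$, where $C=C(\Delta)$.
\end{conjecture}

\subsection{The general strategy}

As in \cite{Cook}, we exploit invariance under switchings, and we first show that null vectors have no large level sets. The step that has to be replaced is anti-concentration. In \cite{Cook} many switchings act on the same two rows, so the determinant becomes a random walk. Here each row contains a single random entry, and the determinant is far from linear in the switchings. Remark \ref{rmk:orth} shows that it need not be anti-concentrated at all.

Instead we prove that \emph{two} random switchings almost never change whether $M$ is singular. Hence singularity is either rare or behaves like a parity. We then show that a parity can only come from the vanishing of $Q$.

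He and Huang \cite{HH} also combine reversed transpositions with supersaturation to study compressions of the inverse matrix. Their input on these compressions comes from finite fields, and it is not available for general $D$. We replace it by Lemma \ref{lem:box} and by the results of Section \ref{sec:struct}.

\subsection{Organization of the paper}

Section \ref{sec:ideas} states the four main propositions. Section \ref{sec:prelim} collects tools and derives the corollaries. In Section \ref{sec:unstruct} we prove Theorem \ref{thm:main}, assuming the two propositions on structured vectors. These are proved in Section \ref{sec:struct}.

\subsection{Notation}

We write $x(j)$ for the entries of a vector and $\spt(x)$ for its support. Its \emph{level sets} are the nonempty sets $x^{-1}(\lambda)$, $\lambda\in\C$. The support of a subspace is the union of the supports of its vectors. It is the support of a generic vector in the subspace, and its size is at least the dimension. We write $\C^S$ for the vectors supported in $S$, and $\C_0^S$ for those whose entries also sum to zero. The submatrix of $A$ with rows $I$ and columns $J$ is $A_{I\times J}$. We put $\binom m{\le k}=\sum_{i\le k}\binom mi$. Random subsets and transpositions are uniform and independent of everything else. Constants may depend on the sequence $D$, and $n$ is always large.

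\section{Ideas of the proof}\label{sec:ideas}

Case (a) is immediate. Passing to subsequences, we may assume that the same case holds for all $n$. In the proof of Theorem \ref{thm:main} we therefore assume that
$$D\text{ is nondegenerate},\qquad D\ones\ne-\ones,\qquad D^\tran\ones\ne-\ones.$$
These assumptions are preserved by transposition, so the statements below also hold for $M^\tran$.

\subsection{Structured and unstructured null vectors}

We need to control columns of $M^{-1}$ as well as null vectors. We therefore allow the equation $Mx=0$ to fail on a random set of rows.

\begin{proposition}[No sparse vectors]\label{prop:sparse}
There is $\delta_0>0$ with the following property. Let $1\le m=o(n)$, fix $\rho>0$, and let $F$ be a random $m$-subset of $[n]$. Let $N_s$ be the expected number of $s$-sets of the form $\spt(x)$, where $M(x+c\ones)\in\C^{\pi(F)}$ for some $c\in\C$. Then
$$\sum_{\rho m\le s\le\delta_0n}sN_s=o(1).$$
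\end{proposition}

We take $\delta_0$ small enough to serve for both $D$ and $D^\tran$.

\begin{proposition}[No structured vectors]\label{prop:struct}
Fix $k\ge1$ and $\eps>0$, and let $F_0$ be a random $k$-subset of $[n]$. Then a.a.s.\ every nonzero $x$ with $Mx\in\C^{\pi(F_0)}$ has all its level sets of size at most $\eps n$.
\end{proposition}

To prove Proposition \ref{prop:struct} we expose most of $\pi$ and pass to a Schur complement. This turns two nonzero entries per row into linearly many. A vector with few values is then excluded by a Littlewood--Offord bound. A vector with many values and a large level set is excluded because it solves an overdetermined system.

\subsection{Switchings and parity}

Let $\mZ$ be the set of $\pi$ for which $M_\pi$ is singular, and let $\tau,\tau'$ be random transpositions. Proposition \ref{prop:struct} easily implies that one switching repairs a singular matrix. The main point is that two switchings do not break an invertible one.

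\begin{proposition}[Two switchings]\label{prop:two}
We have $\pr(\pi\notin\mZ,\ \pi\tau\tau'\in\mZ)=o(1)$.
\end{proposition}

If $\pr(\mZ)$ does not tend to zero, it will follow that $Q$ often vanishes on a random subspace of $\mH$ of bounded dimension. The last proposition says that this requires $Q$ to vanish on all of $\mH$.

\begin{proposition}[No accidental parity]\label{prop:parity}
Suppose that $Q$ does not vanish identically on $\mH$. Let $J_k$ be a random $k$-subset of $[n]$. Then
$$\lim_{k\to\infty}\limsup_{n\to\infty}\ \pr\big(\pi\notin\mZ\text{ and }Q\equiv0\text{ on }M^{-1}P\,\C_0^{J_k}\big)=0.$$
\end{proposition}

\section{Preliminaries}\label{sec:prelim}

\subsection{Switchings}

To a transposition $\tau=(j\ j')$ associate the vector $\alpha=e_j-e_{j'}$. Then
\begin{equation}\label{eq:switch}
M_{\pi\tau}=M_\pi-P_\pi\alpha\alpha^\tran.
\end{equation}
When $M$ is invertible, define $G=M^{-1}P$ and the bilinear form
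$$\Gamma(u,w)=u^\tran\big(\tfrac12I-G\big)w.$$
Let $\tau,\tau'$ be disjoint transpositions with vectors $\alpha,\beta$. The matrix determinant lemma gives
\begin{equation}\label{eq:det}
\frac{\det M_{\pi\tau}}{\det M_\pi}=\Gamma(\alpha,\alpha),\qquad
\frac{\det M_{\pi\tau\tau'}}{\det M_\pi}=\Gamma(\alpha,\alpha)\Gamma(\beta,\beta)-\Gamma(\alpha,\beta)\Gamma(\beta,\alpha).
\end{equation}
If $x=Gw$, then $Dx=P(w-x)$. Consequently
\begin{equation}\label{eq:Q}
Q(Gw)=2\Gamma(w,w),\qquad\text{and}\qquad Gw\in\mH\iff\ones^\tran w=0.
\end{equation}

\subsection{Nondegeneracy}

\begin{lemma}\label{lem:nd}
\begin{enumerate}
\item[(i)] Let $D$ be nondegenerate. For each $\eps>0$ there is $\eta>0$ such that, for large $n$ and any subspace $U$ with $\dim U\le\eta n$, at most $\eps n$ columns of $D$ lie in $\bigcup_i(U+\C e_i)$.
\item[(ii)] Fix $C,c>0$. Suppose that $\|D\|\le C$, and that all but $o(n)$ rows and columns have Euclidean norm at least $c$ after the deletion of any one entry. Then $D$ is nondegenerate.
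\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, it fails along a subsequence with $\dim U=o(n)$. A matrix $L$ with columns in $U$ then violates Definition \ref{def:nd}.

For (ii), let $J$ index the light columns of $D-L$, with column $j$ supported in $\{i(j)\}$. Put each row into a set $I$ independently with probability $1/2$, and let $J'=\{j\in J:i(j)\notin I\}$. Then $D_{I\times J'}=L_{I\times J'}$, so the squared Hilbert--Schmidt norm of this matrix is at most $C^2\rank L$. Its expectation is at least $c^2(|J|-o(n))/4$. Hence $|J|=o(n)$. The rows are treated in the same way.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:graph} and \ref{cor:unitary}]
For the first, we may assume $|z|\le\Delta+1$. Then $D=A-zI$ is nondegenerate by Lemma \ref{lem:nd}(ii), and case (a) is the stated exception. The matrix
$$D^\tran D-I=A^\tran A-z(A+A^\tran)+(z^2-1)I$$
has $O(1)$ nonzero entries per row. It has no zero column: its diagonal is positive if $z$ is real, and otherwise its entries on the edges of the digraph are not real. So its rank is of order $n$, which excludes case (b).

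For the second, $U$ is nondegenerate by Lemma \ref{lem:nd}(ii), and $U\ones=-\ones$ is equivalent to $U^\tran\ones=-\ones$. Now apply Remark \ref{rmk:orth}.
\end{proof}

\subsection{Supports, anti-concentration and corank}

\begin{lemma}\label{lem:patterns}
The vectors in an $r$-dimensional subspace of $\C^N$ have at most $2^{r+k}$ distinct supports of size at most $k$.
\end{lemma}

\begin{proof}
Read the coordinates in order. Skip a coordinate if the zeros already seen force it to vanish, and otherwise record whether it vanishes. Each recorded zero lowers the dimension, so at most $r+k$ bits are recorded. The records determine the supports and form a prefix-free set.
\end{proof}

The next bound is of the type introduced by Hal\'asz \cite{Halasz}; this form is essentially due to Ferber, Jain and Zhao \cite{FJZ}.

\begin{lemma}\label{lem:halasz}
Suppose that a list of vectors $w_1,\dots,w_h$ in a complex vector space contains $K$ disjoint linearly independent sublists of size $r$. If the $\xi_l$ are iid uniform signs, then $\pr(\sum_l\xi_lw_l=0)\le K^{-r/2}$.
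\end{lemma}

\begin{proof}
The $w_l$ generate a free abelian group. Let $\chi$ be a Haar random character of it. The probability equals $\E\prod_l\operatorname{Re}\chi(w_l)$. The values of $\chi$ on an independent sublist are iid uniform on the circle. H\"older's inequality therefore gives the bound $(\int_0^1|\cos2\pi t|^K\,dt)^r\le K^{-r/2}$.
\end{proof}

We also need a crude bound on the corank, valid for all matrices. Its proof keeps a buffer of extra rows, in the spirit of the pinning arguments of \cite{CEGHR}.

\begin{lemma}\label{lem:corank}
For every $n\times n$ matrix $D$ we have $\E\corank(D+P)\le Cn^{2/3}$, with $C$ absolute.
\end{lemma}

\begin{proof}
Let $\nu(t,k)$ be the expected dimension of the kernel of $M_{\pi([t+k])\times[t]}$. Put $h=\lfloor n^{1/3}\rfloor$. For $t\le n-h^2$ and $1\le k\le h^2$, set
$$p_k=\nu(t+1,k-1)-\nu(t,k),\qquad q_k=\nu(t,k-1)-\nu(t,k).$$
Thus $p_k$ is the probability that column $t+1$ depends on the earlier columns, on the rows $\pi([t+k])$. Similarly $q_k$ is the probability that row $\pi(t+k)$ is independent of the earlier rows, on the columns $[t]$.

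We claim that $p_{k+h}\le q_k+1/h$. Condition on $\pi|_{[t]}$ and on the set $B=\pi(\{t+1,\dots,t+k+h\})$. Restrict all columns to the rows $\pi([t+k+h])$. Let $I$ be the set of $i\in B$ for which $De_{t+1}+e_i$ lies in the span of the first $t$ columns of $M$. By exchangeability, $p_{k+h}=\pr(\pi(t+k)\in I)$. The probability that $\pi(t+k)$ is the only one of $\pi(t+k),\dots,\pi(t+k+h)$ in $I$ is at most $1/h$. If $i=\pi(t+k)$ and a later row $i'$ both lie in $I$, then the span contains $e_i-e_{i'}$. In that case row $i$ is independent of the earlier rows. This proves the claim.

It follows that $\sum_{k\le h^2}(p_k-q_k)\le2h$. Since $p_k-q_k=\nu(t+1,k-1)-\nu(t,k-1)$, summing over $t$ gives $\sum_{0\le k<h^2}\nu(n-h^2,k)\le2hn$. Hence the first $n-h^2$ columns of $M$ have expected nullity at most $2n/h$. The other columns add at most $h^2$.
\end{proof}

\section{Unstructured null vectors}\label{sec:unstruct}

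In this section we assume Propositions \ref{prop:sparse} and \ref{prop:struct}.

\subsection{Ruling out corank at least 2}

\begin{lemma}\label{lem:heal}
A.a.s.\ $\corank M\le1$, and $\pr(\pi\in\mZ,\ \pi\tau\in\mZ)=o(1)$.
\end{lemma}

\begin{proof}
On $\mZ$ choose nonzero right and left null vectors $x,y$, depending only on $\pi$. By \eqref{eq:switch}, the switching $\tau=(j\ j')$ lowers the corank by one if $x(j)\ne x(j')$ and $y(\pi(j))\ne y(\pi(j'))$. Proposition \ref{prop:struct}, applied to $M$ and $M^\tran$, therefore gives
$$\pr\big(\pi\in\mZ,\ \corank M_{\pi\tau}\ne\corank M_\pi-1\big)=o(1).$$
The pairs $(\pi,\pi\tau)$ and $(\pi\tau,\pi)$ have the same law, and the corank cannot drop in both directions. This gives the second assertion. The first follows, because $\corank M_\pi\ge2$ implies that $\pi$ and $\pi\tau$ both lie in $\mZ$.
\end{proof}

\subsection{Two switchings}

Say that $\Gamma$ is \emph{generic} on a set $E$ if it gives a nondegenerate pairing $\C_0^A\times\C_0^B\to\C$ for all disjoint $A,B\subset E$ with $|A|=|B|$.

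\begin{lemma}\label{lem:generic}
Let $E$ be a random subset of $[n]$ of fixed size. The probability that $M$ is invertible and $\Gamma$ is not generic on $E$ is $o(1)$.
\end{lemma}

\begin{proof}
It suffices to treat one random pair of disjoint $k$-sets $A,B$. On $\C_0^A\times\C_0^B$ we have $\Gamma(u,w)=-u^\tran Gw$. So we must show that no nonzero vector of the $(k-1)$-dimensional space $G\C_0^B$ is constant on $A$. By Proposition \ref{prop:struct}, we may assume that all these vectors have level sets of size at most $\eps n$. Expose the elements of $A$ one at a time, and follow the subspace of vectors that are constant on the exposed elements. Each element after the first lowers its dimension, except with probability at most $2\eps$. The final subspace is thus zero with probability at least $1-2k\eps$, and $\eps$ is arbitrary.
\end{proof}

\begin{lemma}[No singular boxes]\label{lem:box}
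Let $E_1,\dots,E_4$ be disjoint sets of size $5$, and let $\Gamma$ be a bilinear form that is generic on their union. Then the equation
\begin{equation}\label{eq:box}
\Gamma(\alpha,\alpha)\Gamma(\beta,\beta)=\Gamma(\alpha,\beta)\Gamma(\beta,\alpha)
\end{equation}
cannot hold for all $\alpha=e_{j_1}-e_{j_2}$ and $\beta=e_{j_3}-e_{j_4}$ with $j_l\in E_l$.
\end{lemma}

\begin{proof}
Suppose that it does. For any $\beta\in\C^{E_3\cup E_4}$ and $l=1,2$, let $a^l_\beta$ and $b^l_\beta$ be the restrictions of $\Gamma(\cdot,\beta)$ and $\Gamma(\beta,\cdot)$ to $\C_0^{E_l}$. By genericity,
\begin{equation}\label{eq:gen}
a^l_\beta\ne0\ \text{ and }\ b^l_\beta\ne0\quad\text{whenever $\beta\ne0$ has sum zero and }|\spt(\beta)|\le4.
\end{equation}

Now take $\beta=e_{j_3}-e_{j_4}$. The right side of \eqref{eq:box} is nonzero by genericity, so $\Gamma(\beta,\beta)\ne0$. If a quadratic form vanishes at all $e_{j_1}-e_{j_2}$, then its polarization at $(e_{j_1},e_{j_2})$ is a function of $j_1$ plus a function of $j_2$. The polarization therefore vanishes on $\C_0^{E_1}\times\C_0^{E_2}$. Let $S$ be the restriction of $\Gamma(u,w)+\Gamma(w,u)$ to this product. Applying the observation to \eqref{eq:box} gives
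\begin{equation}\label{eq:S}
\Gamma(\beta,\beta)\,S=a^1_\beta\otimes b^2_\beta+b^1_\beta\otimes a^2_\beta.
\end{equation}
In particular $S$ has rank at most $2$.

We first show that $S=0$. Suppose not. If $a^2_\beta$ and $b^2_\beta$ are independent, then $a^1_\beta$ lies in the column space of $S$. If they are dependent, then $a^2_\beta$ lies in the row space of $S$. Fix $j_3$ and let $j_4$ range over $E_4$. The same alternative occurs for three of the five vectors $\beta$. Some nonzero combination of these three then has $a^1=0$ or $a^2=0$, contradicting \eqref{eq:gen}.

So $S=0$, and \eqref{eq:S} yields scalars $\lambda_\beta$ with
$$a^1_\beta=\lambda_\beta b^1_\beta,\qquad a^2_\beta=-\lambda_\beta b^2_\beta.$$
The four vectors $\beta$ formed from two elements of $E_3$ and two of $E_4$ satisfy a relation $\sum\pm\beta=0$, unique up to scaling. Hence $\sum\pm\lambda_\beta b^1_\beta=0$, and \eqref{eq:gen} gives $\sum\pm\lambda_\beta\beta=0$. The four scalars are thus equal, and so $\lambda_\beta=\lambda$ is constant. By linearity, for all $w\in\C_0^{E_3}$,
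$$\Gamma(u,w)=\lambda\Gamma(w,u)\quad(u\in\C_0^{E_1}),\qquad
\Gamma(u,w)=-\lambda\Gamma(w,u)\quad(u\in\C_0^{E_2}).$$
The hypothesis is symmetric in $\alpha$ and $\beta$. Exchanging their roles, we find one scalar $\mu$ such that $\Gamma(w,u)=\mu\Gamma(u,w)$ for all $w\in\C_0^{E_3}$ and all $u\in\C_0^{E_1\cup E_2}$. By genericity this forces both $\lambda\mu=1$ and $\lambda\mu=-1$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
For $\pi\notin\mZ$, let $\vartheta$ be the proportion of quadruples $(j_1,\dots,j_4)\in[n]^4$ that have distinct entries and satisfy \eqref{eq:box}. Form $E_1,\dots,E_4$ from twenty iid uniform indices. By four applications of Jensen's inequality, as in Erd\H{o}s' box theorem \cite{Erdos}, all $5^4$ transversal quadruples satisfy \eqref{eq:box} with probability at least $\vartheta^{625}$. The twenty indices are a.a.s.\ distinct. Lemmas \ref{lem:generic} and \ref{lem:box} now give $\E[\vartheta^{625};\pi\notin\mZ]=o(1)$. Hence $\E[\vartheta;\pi\notin\mZ]=o(1)$, and the claim follows from \eqref{eq:det}.
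\end{proof}

\subsection{Ruling out an accidental parity}

\begin{proof}[Proof of Proposition \ref{prop:parity}]
Expose the values of $\pi$ in a uniformly random order. When $t$ values remain, let $J_t$ be the set of unexposed columns, let $I_t=\pi(J_t)$, and let $\mF_t$ be the information revealed so far. The spaces
$$V_t=\{x:\ Mx\in\C^{I_t}\},\qquad W_t=V_t\cap\mH$$
are $\mF_t$-measurable, and $W_n=\mH$. If $M$ is invertible, then $W_t=G\C_0^{J_t}$ by \eqref{eq:Q}. The next exposed pair $(i,j)=(\pi(j),j)$ is uniform in $I_t\times J_t$. The space $W_{t-1}$ is cut out of $W_t$ by the functional
$$\ell_{ij}(x)=(Dx)(i)+x(j).$$

Fix $a>0$ and let $\mG_t=\{\pr(\pi\notin\mZ\mid\mF_t)\ge a\}$. Stopping at the first failure shows that $\pr(\pi\notin\mZ\text{ and some }\mG_t\text{ fails})\le a$. It remains to bound the sum over $t>k$ of
$$b_t=\pr\big(\mG_t,\ Q\not\equiv0\text{ on }W_t,\ Q\equiv0\text{ on }W_{t-1}\big).$$
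Condition on $\mF_t$, and suppose that $\mG_t$ holds and $Q\not\equiv0$ on $W_t$. Since some completion of $\pi$ makes $M$ invertible, we have $\dim V_t=t$ and $\dim W_t=t-1$. The form $Q$ vanishes on at most two hyperplanes of $W_t$. Fix such a hyperplane $W$, and consider the bipartite graph
$$\mathcal E=\{(i,j)\in I_t\times J_t:\ \ell_{ij}\equiv0\text{ on }W\}.$$
The conditional probability that $W_{t-1}=W$ is at most $|\mathcal E|/t^2$.

\emph{Step 1: $\mathcal E$ has maximum degree at most $5$.} Map $V_t$ into $\C^{2t}$ by $x\mapsto(x|_{J_t},(Dx)|_{I_t})$. This map is injective, since its kernel consists of null vectors for every completion. The exposed pairs cancel in $Q$, so on $V_t$ we have
$$Q(x)=\sum_{i\in I_t}(Dx)(i)^2-\sum_{j\in J_t}x(j)^2.$$
The image of $W$ is thus a totally isotropic subspace of dimension $t-2$ for a nondegenerate form on $\C^{2t}$. On its orthogonal complement the form has rank $4$. A vertex of degree at least $6$ would make six coordinates on the same side equal throughout $W$. The complement would then contain the sum-zero vectors on those coordinates. They form a nondegenerate space of dimension $5$, a contradiction.

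By K\H{o}nig's theorem, $\mathcal E$ contains a matching of size $N\ge|\mathcal E|/5$.

\emph{Step 2: a large matching produces unlikely null vectors.} Let $\mA_t$ be the event that $\corank M\le3$ and that some left null vector has a support meeting $I_t$ in one, two or three points. Let $Y$ be the number of pairs $(i,j)$ in the matching with $\pi(j)=i$. Since $W$ has codimension $2$ in $V_t$, the functionals of any three pairs are dependent on $V_t$. So $Y\ge3$ and $\corank M\le3$ together imply $\mA_t$.

We have $\E(Y\mid\mF_t)\le1$. Hence, with conditional probability at least $a/2$, the matrix $M$ is invertible and $Y\le2/a$. A uniform completion can be turned into a uniform completion containing three given pairs by at most three transpositions. This raises the corank by at most $3$ and $Y$ by at most $6$. Summing over triples of pairs, we obtain
$$\binom N3t^{-3}\,\frac a2\le\E\Big[\binom Y3;\ \corank M\le3,\ Y\le\tfrac2a+6\ \Big|\ \mF_t\Big]\le\Big(\frac2a+6\Big)^3\pr(\mA_t\mid\mF_t).$$
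Thus $N/t\le2/t+C_a\pr(\mA_t\mid\mF_t)^{1/3}$. By Jensen's inequality,
\begin{equation}\label{eq:bt}
b_t\le C_a'\big(t^{-2}+t^{-1}\pr(\mA_t)^{1/3}\big).
\end{equation}

\emph{Step 3: the probability of $\mA_t$.} The set $I_t$ is a random $t$-set independent of $\pi$. A given support of size $s$ meets it with probability at most $st/n$. By Proposition \ref{prop:sparse} for $M^\tran$ with $m=\rho=1$, null vectors with support of size at most $\delta_0n$ contribute at most $\zeta_nt/n$, where $\zeta_n=o(1)$.

For larger supports, fix $\pi$ with $\corank M\le3$. Order $I_t$ randomly, and choose three positions in the order where the vector may be nonzero. Expose the other $t-3$ rows one at a time, and follow the space of left null vectors vanishing on the exposed rows. While its support has size greater than $\delta_0n$, each step lowers its dimension with probability at least $\delta_0$. This must happen at most twice. The contribution is therefore at most $t^3\,\pr(\mathrm{Bin}(t-3,\delta_0)\le2)=O(e^{-ct})$.

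Inserting $\pr(\mA_t)\le\zeta_nt/n+O(e^{-ct})$ into \eqref{eq:bt} gives $\sum_{t>k}b_t=O_a(1/k+\zeta_n^{1/3})$. Let $n\to\infty$, then $k\to\infty$, and then $a\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The statement about the corank is in Lemma \ref{lem:heal}. Let $\theta=\pr(\pi\tau\in\mZ\mid\pi)$. By the same lemma,
\begin{equation}\label{eq:theta}
\pr(\mZ)=\E\theta=\E[\theta;\ \pi\notin\mZ]+o(1).
\end{equation}
In case (b), \eqref{eq:det} and \eqref{eq:Q} show that $\theta=1$ for every $\pi\notin\mZ$. Hence $\pr(\mZ)=1-\pr(\mZ)+o(1)$, as required.

Now consider case (c). Applying Proposition \ref{prop:two} to the uniform permutation $\pi\tau$, we get
$$\E\,\theta(1-\theta)=\pr(\pi\tau\notin\mZ,\ \pi\tau'\in\mZ)=o(1).$$
With \eqref{eq:theta}, this gives $\pr(\mZ)=\pr(\pi\notin\mZ,\ \theta\ge\frac12)+o(1)$ and $\E[1-\theta;\ \theta\ge\frac12]=o(1)$. So for each fixed $k$, with probability at least $\pr(\mZ)-o(1)$, the matrix $M$ is invertible and every transposition within $J_k$ makes it singular. On this event $\Gamma(\alpha,\alpha)=0$ for all $\alpha=e_j-e_{j'}$ with $j,j'\in J_k$. These values determine a quadratic form on $\C_0^{J_k}$. Hence $Q\equiv0$ on $G\C_0^{J_k}$ by \eqref{eq:Q}. Proposition \ref{prop:parity} now yields $\pr(\mZ)=o(1)$. \qed

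\section{Structured null vectors}\label{sec:struct}

\subsection{High sparsity}

Put $v=D\ones+\ones$, so that
$$M(x+c\ones)=(Dx+cv)+Px.$$
Call $(S,T)$ a \emph{support pair} if $S=\spt(x)\ne\emptyset$ and $T=\spt(Dx+cv)$ for some $x$ and $c$. By Lemma \ref{lem:patterns}, there are at most $2^{s+t+1}\binom ns$ support pairs with $|S|=s$ and $|T|=t$. Nondegeneracy improves this when $t$ is small.

\begin{lemma}\label{lem:pairs}
For each $\theta>0$ there is $\sigma>0$ such that, for large $n$ and $1\le s\le\sigma n$, there are at most $\theta^s\binom ns$ support pairs with $|S|=s$ and $|T|\le3s/2$.
\end{lemma}

\begin{proof}
Let $K$ be a large integer, and take $\eta$ from Lemma \ref{lem:nd}(i) with $\eps=1/(2K)$. Let $\sigma=\min(\eta,1)/(3K)$. Draw a random set $S'$ of $Ks$ columns, one at a time. We maintain a set $A$ of accepted columns, and disjoint sets of rows $R_1,R_2$ such that $D_{R_1\times A}$ and $D_{R_2\times A}$ are invertible. Initially all three sets are empty.

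Let $U=D\C^A+\C^{R_1\cup R_2}$, which has dimension at most $\eta n$. Reject the next column $j$ if $De_j\in U+\C e_i$ for some $i$. This has conditional probability at most $1/K$. Otherwise, for $l=1,2$, the vector in $De_j+D\C^A$ that vanishes on $R_l$ has at least two nonzero entries outside $R_1\cup R_2$. Choose one such entry for each $l$, in distinct rows. Add these rows to $R_1$ and $R_2$ respectively, and add $j$ to $A$. Both matrices remain invertible. The number $\nu$ of rejections satisfies $\E2^\nu\le(1+1/K)^{Ks}\le e^s$.

Consider a pair as in the statement with $S\subset S'$. For some $l$ we have $|T\cap R_l|\le3s/4$, and there are at most $2(4eK/3)^{3s/4}$ choices for $l$ and $T\cap R_l$. Given these, the equations on the rows $R_l\setminus T$ confine $(x,c)\in\C^{S'}\oplus\C$ to a subspace of dimension at most $\nu+1+3s/4$. The vector $(x,Dx+cv)$ has at most $5s/2$ nonzero entries. By Lemma \ref{lem:patterns}, the expected number of such pairs is at most $(CK^{3/4})^s$, with $C$ absolute.

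On the other hand, each pair has $S\subset S'$ with probability $\binom{Ks}s/\binom ns\ge K^s/\binom ns$. The total number of pairs is therefore at most $(CK^{-1/4})^s\binom ns$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sparse}]
Let $\gamma=m/n$. If $M(x+c\ones)\in\C^{\pi(F)}$, then the corresponding support pair satisfies $S\,\triangle\,\pi^{-1}(T)\subset F$. For a fixed pair of sizes $s,t$, this has probability at most
$$\gamma^{(t-s)_+}\,\E\gamma^{|S\setminus\pi^{-1}(T)|}\le\gamma^{(t-s)_+}\sum_{B\subset S}\Big(\frac tn\Big)^{|B|}\gamma^{s-|B|}=\gamma^{(t-s)_+}\Big(\frac{m+t}n\Big)^s.$$
Note that $\binom ns(\frac{m+t}n)^s\le(e\frac{m+t}s)^s\le e^{m+t}$. For $s$ in the range of Lemma \ref{lem:pairs}, it follows that
$$N_s\le\Big(e\theta\Big(\frac ms+\frac32\Big)\Big)^s+\sum_{t>3s/2}2^{s+t+1}e^{m+t}\gamma^{t/3}.$$
When $s\ge\rho m$, the sum is at most $\sum_{t>s}(C_\rho\gamma^{1/3})^t$. Since $\gamma\to0$, its contribution to $\sum_s sN_s$ is $o(1)$.

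Let $\delta_0$ be the value of $\sigma$ for $\theta=1/14$, and let $s_0=\max(m,\sqrt n)$. For $s_0<s\le\delta_0n$ the first term is at most $2^{-s}$, which contributes $o(1)$. For $\rho m\le s\le s_0$ we may use any fixed $\theta>0$, because $s_0=o(n)$. So this range also contributes $o(1)$.
\end{proof}

\subsection{Passing to a Schur complement}

\begin{definition}
An $m\times m$ matrix $A$ is \emph{$(\delta,\rho)$-spread} if $\dim\ker A_{I^c\times J}\le\rho m$ for all sets $I,J$ of size at most $\delta m$, and the same holds for $A^\tran$.
\end{definition}

Let $m=\lfloor n^{5/6}\rfloor$, let $F$ be a random $m$-set of columns, and put $F'=\pi(F)$. Condition on $F$ and $\pi|_{F^c}$. By Lemma \ref{lem:corank}, the block $M_{F'^c\times F^c}$ a.a.s.\ has corank at most $n^{3/4}$. On this event choose a matrix $L$ of rank at most $n^{3/4}$, supported in the block, that makes the block of $M+L$ invertible.

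The Schur complement of this block in $M+L$ is $D'+P'$. Here $D'$ is fixed by the conditioning, and $P'$ is the matrix of the uniform random bijection $\pi|_F$. Eliminating the block gives a linear map $\Pi:\C^n\to\C^{F'}$, also fixed by the conditioning, which is the identity on $\C^{F'}$ and satisfies
\begin{equation}\label{eq:schur}
(D'+P')\,x|_F=\Pi(M+L)x\qquad\text{for all }x\in\C^n.
\end{equation}

\begin{lemma}\label{lem:spread}
There is $\delta>0$ such that, for every fixed $\rho>0$, the matrix $D'$ is a.a.s.\ $(\delta,\rho)$-spread.
\end{lemma}

\begin{proof}
For $B\subset F$, let
$$X_B=\{x:\ Mx\in\C^{\pi(B)},\ x|_{F\setminus B}=0\}.$$
We first show that a.a.s.\ every $X_B$ with $|B|\le2\delta m$ has support of size at most $\delta_0n$. Fix $\pi$ with $\corank M\le n^{3/4}$. Order $F$ randomly, fix the positions of $B$ in this order, and expose $B$. The space $\{x:Mx\in\C^{\pi(B)}\}$ has dimension at most $3\delta m$. Expose the other elements of $F$, of which there are at least $m/2$, each time passing to the vectors that vanish at the new element. While the support has size greater than $\delta_0n$, each step lowers the dimension with probability at least $\delta_0/2$. If $3\delta\le\delta_0/8$, then by Chernoff's bound the final support is that large with probability at most $e^{-\delta_0m/32}$. For small $\delta$ this beats the $\binom m{\le2\delta m}$ choices of positions.

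Apply Proposition \ref{prop:sparse} to a generic vector of $X_B$. It shows that a.a.s.\ all these spaces have support of size less than $\rho m/2$. Their dimensions are then less than $\rho m/2$.

Now let $I\subset F'$ and $J\subset F$ have size at most $\delta m$, and put $B=J\cup\pi^{-1}(I)$. Each $z\in\ker D'_{(F'\setminus I)\times J}$ has a unique extension $x$ with $x|_F=z$ and $(M+L)x\in\C^{F'}$. By \eqref{eq:schur}, $(M+L)x\in\C^{\pi(B)}$. On a subspace of codimension at most $n^{3/4}$ we also have $Lx=0$, and hence $x\in X_B$. So the kernel has dimension at most $\rho m/2+n^{3/4}\le\rho m$. The same argument applied to $M^\tran$ and $F'$ handles $D'^{\tran}$.
\end{proof}

\subsection{Moderate sparsity}

In this subsection $A$ is a deterministic $(\delta,\rho)$-spread $m\times m$ matrix, and $U\subset\C^m$ is a deterministic subspace with $\dim U\le m^{0.95}$. We now write $\pi$ for a uniform permutation of $[m]$ and $P$ for its matrix. A \emph{solution} is a vector $x$ with $(A+P)x\in U$. Asymptotic statements refer to $m\to\infty$ and are uniform in $A$ and $U$.

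\begin{proposition}\label{prop:moderate}
Fix $\delta,\eps\in(0,\frac12)$. If $\rho=\rho(\delta,\eps)>0$ is small enough, then a.a.s.\ no solution has a level set of size between $\eps m$ and $(1-\eps)m$.
\end{proposition}

In the next three lemmas, constants may depend on $\delta$, and $\rho$ is assumed small in terms of the fixed parameters.

\begin{lemma}[Connectivity]\label{lem:connect}
For each $\kappa>0$ there is $c=c(\kappa)>0$ such that a.a.s.\ $\rank A_{\pi(S)\times S^c}\ge cm$ for all $S$ with $\kappa m\le|S|\le(1-\kappa)m$.
\end{lemma}

\begin{proof}
Assume $\rho<c\le\min(\kappa,\delta)/3$. Put $T=\pi(S)$ and $R=S^c$, and suppose that $\rank A_{T\times R}<cm$. Choose $R_1\subset R$ of size $\lceil2cm\rceil$. The space $X=\ker A_{T\times R_1}$ has dimension greater than $\rho m$. It is determined by $R_1$ and fewer than $cm$ of the rows in $T$. The support $I$ of $AX$ is disjoint from $T$, and $|I|>\delta m$ because $A$ is spread.

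The same argument for $A^\tran$ gives a set $J$ of more than $\delta m$ columns that is disjoint from $R$. Then $\pi(J)\subset T$, so $\pi(J)\cap I=\emptyset$. For fixed $I,J$ this has probability at most $(1-\delta)^{\delta m}$. There are at most $\binom m{\le3cm}^4$ possible pairs $(I,J)$, and the union bound succeeds when $c$ is small.
\end{proof}

\begin{lemma}[Many values]\label{lem:many}
Fix $\kappa>0$ and $q\ge1$, and let $c=c(\kappa)$. There is $\eta=\eta(\kappa,q)>0$ such that a.a.s.\ there is no solution $x$, together with a union $S$ of at most $q$ of its level sets, for which
\begin{enumerate}
\item $\kappa m\le|S|\le(1-\kappa)m$, and
\item all but at most $cm/4$ indices outside $S$ lie in level sets of size at most $\eta m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x$ and $S$ exist and that the event of Lemma \ref{lem:connect} holds. Put $R=S^c$. Consider the pairs $(y,u)$ with $u\in U$ and $y$ constant on each of the chosen level sets. They form a space of dimension at most $|R|+q+\dim U$. On it consider the $m$ equations
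$$\big((A+P)y-u\big)(i)=0.$$
Those with $i\in\pi(S)$ have rank at least $cm$, as one sees by taking $y\in\C^R$ and $u=0$. Extend a basis of these to a basis of all the equations. At least $cm-q-\dim U$ equations with $i\in\pi(R)$ are left over. We can thus find $B\subset R$ of size $b=\lfloor cm/2\rfloor$ such that the equations in $\pi(B)$ follow from the others, and each $j\in B$ lies in a level set of $x$ of size at most $\eta m$.

The space $W$ of pairs satisfying the equations outside $\pi(B)$ is determined by the chosen level sets, by $B$, and by $\pi|_{B^c}$. So are the sets
$$C_i=\{j:\ y(j)=(u-Ay)(i)\text{ for all }(y,u)\in W\},\qquad i\in\pi(B).$$
Each $C_i$ contains $\pi^{-1}(i)$. It is also contained in a level set of $x$, so $|C_i|\le\eta m$. For fixed level sets and $B$, and given $\pi|_{B^c}$, this has probability at most $(\eta m)^b/b!$. The total probability is at most $(q+1)^m2^m(e\eta m/b)^b$, which is $o(1)$ for small $\eta$.
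\end{proof}

\begin{lemma}[Few values]\label{lem:few}
For each $\eta>0$ there is $\kappa'>0$ such that a.a.s.\ no solution has both at most $\kappa'm$ distinct values and two level sets of size at least $\eta m$.
\end{lemma}

\begin{proof}
Consider surjective colorings $\phi:[m]\to[q]$, where $2\le q\le\kappa'm$, in which colors $1$ and $2$ each occur at least $\eta m$ times. Call a coloring $\psi$ with the same class sizes \emph{compatible} with $\phi$ if
\begin{equation}\label{eq:color}
A(f\circ\phi)+f\circ\psi=u\qquad\text{for some injective }f:[q]\to\C\text{ and some }u\in U.
\end{equation}
A forbidden solution with $q$ values gives at least $(q-2)!$ colorings $\phi$ that are compatible with $\phi\circ\pi^{-1}$.

\emph{Step 1: counting.} For fixed $\phi$ and $\psi$, \eqref{eq:color} is a linear system in $(f,u)$ of rank at most $q+\dim U\le2\kappa'm$. Choose a set $B$ of rows forming a basis. Then $B$ and $\psi|_B$ determine the solution space. This space contains a point with $f$ injective, so it determines all of $\psi$. Hence at most $\binom m{\le2\kappa'm}q^{q+\dim U}$ colorings are compatible with $\phi$.

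The coloring $\phi\circ\pi^{-1}$ is uniform among those with its class sizes, and there are at most $\binom mq$ lists of sizes. Let $p$ be the maximum, over such lists, of the probability that a uniform $\phi$ has a compatible coloring. The probability of a forbidden solution is at most
\begin{equation}\label{eq:count}
p\sum_{2\le q\le\kappa'm}\binom mq\binom m{\le2\kappa'm}\frac{q^{q+\dim U}}{(q-2)!}\le p\,\exp\big(C\kappa'\log(1/\kappa')\,m+o(m)\big).
\end{equation}
It now suffices to prove $p\le e^{-c'm}$ with $c'>0$ independent of $\kappa'$.

\emph{Step 2: anti-concentration.} Let $K$ be a large constant, and set
$$h=\lfloor\min(\eta,\delta/4)\,m\rfloor,\qquad r=\lfloor\delta h/(8K)\rfloor.$$
Take $\kappa'$ and $\rho$ so small that $\kappa'm+\dim U+1\le r$ and $\rho m<6r$. If \eqref{eq:color} holds, then $A(f\circ\phi)-u$ is constant on $\psi^{-1}(1)$. A random set $T$ of $8r$ rows lies in this class with probability at least $(\eta/2)^{8r}$. Therefore
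\begin{equation}\label{eq:p}
p\le(2/\eta)^{8r}\max\ \pr\big(A(f\circ\phi)-u\text{ is constant on $T$ for some injective $f$ and }u\in U\big),
\end{equation}
where the maximum is over the class sizes and over sets $T$ of size $8r$.

Generate $\phi$ as follows. Draw $h$ disjoint random pairs $(j_l,j_l')$. Color the remaining indices uniformly, leaving $h$ places in each of colors $1$ and $2$. Then color each pair $(1,2)$ or $(2,1)$ according to an independent sign $\xi_l$. We have
$$f\circ\phi=\bar x+\frac{f(1)-f(2)}2\sum_l\xi_l(e_{j_l}-e_{j_l'}),$$
where $\bar x$ lies in a space of dimension at most $q$ that does not depend on the signs. Put $w_l=A_{T\times[m]}(e_{j_l}-e_{j_l'})$. The event in \eqref{eq:p} implies that $\sum_l\xi_lw_l\in Y_0$. Here $Y_0\subset\C^T$ is a subspace of dimension at most $q+\dim U+1\le r$ that does not depend on the signs.

Since $A^\tran$ is spread, deleting any $\delta m$ columns from $A_{T\times[m]}$ leaves rank at least $8r-\rho m>2r$. So any subspace of dimension at most $2r$ misses more than $\delta m$ of these columns. The pairs use at most $\delta m/2$ indices. Consequently, given the earlier pairs, $w_l$ falls outside any prescribed subspace of dimension less than $2r$ with probability at least $\delta/2$.

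Use the $w_l$ greedily to fill disjoint independent lists of length $2r$, one list after another. By Chernoff's bound, at least $\delta h/4\ge2rK$ vectors are accepted, except with probability $e^{-\delta h/16}\le e^{-Kr/2}$. We then have $K$ complete lists, and each retains rank at least $r$ modulo $Y_0$. Lemma \ref{lem:halasz}, applied in $\C^T/Y_0$, gives
$$p\le(2/\eta)^{8r}\big(e^{-Kr/2}+K^{-r/2}\big)\le e^{-r}$$
once $K$ is large in terms of $\eta$. Since $r/m$ is bounded below independently of $\kappa'$, the right side of \eqref{eq:count} is $o(1)$ for small $\kappa'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moderate}]
We apply the preceding lemmas with finitely many choices of parameters, all determined by $\delta$ and $\eps$, and work on the intersection of their events. Suppose that a solution $x$ has a level set of size between $\eps m$ and $(1-\eps)m$.

By Lemma \ref{lem:many} with $\kappa=\eps$ and $q=1$, the vector $x$ has a second level set of size greater than $\eta(\eps,1)m$. By Lemma \ref{lem:few}, it then has more than $\kappa'm$ distinct values, for some $\kappa'=\kappa'(\delta,\eps)\le\eps$. Put $\kappa=\kappa'/2$ and $c=c(\kappa)$, and define
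$$\eps_0=\eps,\qquad\eps_{l+1}=\min\big(\eps_l/2,\ \eta(\kappa,\lceil1/\eps_l\rceil)\big).$$
For some $0\le l<\lceil4/c\rceil$, at most $cm/4$ indices lie in level sets of size in $[\eps_{l+1}m,\eps_lm)$. Let $S$ be the union of the level sets of size at least $\eps_lm$. There are at most $1/\eps_l$ of them. Moreover $|S|\ge\eps m$ and $|S^c|\ge\kappa'm-1/\eps_l\ge\kappa m$. This contradicts Lemma \ref{lem:many}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:struct}}

We return to the original $n\times n$ matrix, and we may assume $\eps<\min(\delta_0,\frac12)$. Let $x\ne0$ satisfy $Mx\in\C^{\pi(F_0)}$.

If $x$ is constant, then $\spt(v)\subset\pi(F_0)$. Since $v\ne0$, this has probability at most $k/n$. If $x$ is not constant and has a level set of size at least $(1-\eps)n$, then $x-c\ones$ has between $1$ and $\delta_0n$ nonzero entries for some $c$. This is a.a.s.\ excluded by Proposition \ref{prop:sparse} with $m=k$ and $\rho=1/k$.

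It remains to exclude a level set of size between $\eps n$ and $(1-\eps)n$. When such an $x$ exists, choose one as a function of $\pi$ and $F_0$. Draw $F$ independently, with $|F|=m=\lfloor n^{5/6}\rfloor$. Except with probability $o(1)$, the set $F$ is disjoint from $F_0$, and $x|_F$ has a level set of size between $\eps m/2$ and $(1-\eps/2)m$. By \eqref{eq:schur},
$$(D'+P')\,x|_F\in U:=\Pi\big(\C^{\pi(F_0)}+\im L\big).$$
Condition on $F_0$, $F$ and $\pi|_{F^c}$. This fixes $D'$ and $U$ and leaves $P'$ uniform. Also $\dim U\le k+n^{3/4}\le m^{0.95}$. By Lemma \ref{lem:spread}, $D'$ is a.a.s.\ $(\delta,\rho)$-spread with $\rho=\rho(\delta,\eps/2)$. Proposition \ref{prop:moderate} shows that the remaining event has probability $o(1)$. \qed

\end{document}
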